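\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Exact Morris-Shore transformation for chirped excitation with unequal detunings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper extends the Morris-Shore (MS) transformation to unequal detunings beyond perturbation theory. For a linear chirp we construct a unitary transformation that reduces the system exactly to independent two-state systems and dark states, for any number of states and for splittings of any size. For smooth pulses of arbitrary shape chirped once through resonance, the reduction is obtained to all orders in the inverse chirp rate. For any pulse, we also find the necessary and sufficient conditions under which a transformation of the usual block form is enough.
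\end{abstract}

\maketitle

\section{Introduction}

A laser tuned near an atomic or molecular transition seldom couples just two states. Each of the two levels usually consists of several sublevels, and a field of general polarization links many of them at once. The large stock of exact two-state solutions is of use in such a situation only if the linkage can be taken apart.

Morris and Shore \cite{MS} found how to do this for degenerate levels driven by fields with a common envelope. One constant change of basis inside each level leaves only independent pairs of states and uncoupled dark states. The method has been carried over to ladders of levels \cite{RVS}, and it solves the Landau-Zener (LZ) problem for two degenerate levels \cite{VIV}. A magnetic field, a light shift or a hyperfine interaction makes the detunings unequal, and the pairs then become coupled.

Vasilev and Vitanov \cite{VV} proposed to compensate a weak splitting of the upper level by expanding the constant transformation in powers of the splitting. Zlatanov, Vasilev and Vitanov \cite{ZVV} allowed both levels to be split, and factorized an effective Hamiltonian whose eigenvalues are correct to first order. A time-dependent MS basis was used in Ref.~\cite{ZRV}, with the couplings caused by its motion neglected. For two crossing bands of levels, Yurovsky and Ben-Reuven \cite{YB} treated the splittings as a perturbation of the degenerate problem. All these reductions are approximate. Exact results for crossing bands cover special structures, such as one level crossing a band \cite{DO} and certain integrable families \cite{CLSS}, or particular elements of the transition matrix \cite{BE,nogo,VO}.

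Here we show that for a linear chirp the degeneracy condition can be dropped altogether. The reduction to two-state systems is exact at all times, for arbitrary couplings and arbitrary splittings of both levels. The transformation must be allowed to vary slowly and to mix the levels near the crossing. Our tool is a zero-curvature deformation of the Hamiltonian. Such deformations come from the theory of isomonodromy \cite{JMU}, and the equations we use are of the Jimbo-Miwa-M\^{o}ri-Sato type \cite{JMMS}. Following such a flow to a singular limit is also an established idea \cite{Jimbo,Xu}. Sinitsyn and co-workers have used zero-curvature conditions to solve or simplify multistate LZ models \cite{SYCPS,CLSS,CS}. Our contribution is the resulting MS reduction, together with its bounds, its uniqueness, its convergent expansion and its extension to other pulses.

Section II states the problem, and Sec. III recalls the degenerate solution. The new results are derived in Sec. IV. Section V works out the case of two excited states, and Sec. VI gives a summary.

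\section{Definition of the problem}

The lower level $a$ has $N_a$ states and the upper level $b$ has $N_b\le N_a$ states. In the rotating-wave approximation, with $\hbar=1$, the amplitudes obey $i\dot C=H(t)C$, where
\begin{equation}
H(t)=\begin{bmatrix} D_a & f(t)V\\ f(t)V^\dagger & \delta(t)+D_b\end{bmatrix}
=\delta(t)P+f(t)W+D. \label{H}
\end{equation}
The envelope $f$ and the common detuning $\delta$ are real continuous functions. The coupling matrix $V$ is an arbitrary constant complex $N_a\times N_b$ matrix. The constant Hermitian matrices $D_a$ and $D_b$ contain the sublevel shifts. We have introduced
\begin{equation}
P=\begin{bmatrix}0&0\\0&1\end{bmatrix},\quad
W=\begin{bmatrix}0&V\\V^\dagger&0\end{bmatrix},\quad
D=\begin{bmatrix}D_a&0\\0&D_b\end{bmatrix},\quad \sigma=2P-1. \label{blocks}
\end{equation}
The operator norm is written $\|\cdot\|$, the Frobenius norm $\|\cdot\|_2$, and the anticommutator $\{\cdot,\cdot\}$. We put $d_a=\|D_a\|$ and $d_b=\|D_b\|$. The case studied in Ref.~\cite{VV} is $D_a=0$.

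A unitary change of basis $\widetilde C=S(t)C$ replaces $H$ by
\begin{equation}
H^S=SHS^\dagger+i\dot SS^\dagger. \label{HS}
\end{equation}
We call $H^S$ \emph{factorized} if its $aa$ and $bb$ blocks are diagonal and its $ab$ block has nonzero elements only in the positions $(n,n)$. It then describes $N_b$ independent two-state systems and $N_d=N_a-N_b$ uncoupled states.

Some restriction on $S$ is needed, because the inverse of the propagator would factorize any Hamiltonian. We consider two restrictions, both satisfied by the original MS transformation. We call $S$ \emph{level preserving} if $[S,P]=0$. We call it \emph{slow} if $\dot S$ remains bounded when the detuning grows without bound.

\section{Exact solution for equal detunings}

\subsection{Morris-Shore transformation}

For $D=0$ one takes $S_0=\diag(A,B)$, with unitary $A$ and $B$ that bring $AVB^\dagger$ to diagonal form \cite{MS}. The diagonal elements are the singular values $\lambda_1\ge\dots\ge\lambda_{N_b}\ge0$ of $V$. The new basis consists of $N_d$ dark states and of pairs $|a_n\rangle$, $|b_n\rangle$ with $V|b_n\rangle=\lambda_n|a_n\rangle$. The $n$th pair has the Hamiltonian
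\begin{equation}
\begin{bmatrix}0&\lambda_nf(t)\\ \lambda_nf(t)&\delta(t)\end{bmatrix}. \label{Hn}
\end{equation}
Below, matrix elements with indices $m,n$ refer to this basis, and $\lambda=0$ is assigned to the dark states.

\subsection{The propagator}

The propagator $U_0(t_f,t_i)$ of the degenerate system is the identity on the dark states and a two-state propagator on each pair. For $f=1$ and $\delta=\beta t$ with $\beta>0$, the latter is expressed by parabolic cylinder functions \cite{LZ,VIV}. The LZ formula states that the modulus of its diagonal elements tends to $\exp(-\pi\lambda_n^2/\beta)$ as $t_i\to-\infty$ and $t_f\to+\infty$.

\section{MS transformation with unequal detunings}

\subsection{Transformations that preserve the levels}
\label{criterion}

We first determine how far the block form of $S_0$ can take us. \emph{Let $f$ not vanish identically. A continuously differentiable level-preserving unitary $S(t)$ that factorizes Eq.~(\ref{H}) exists if and only if}
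\begin{equation}
[D_a,VV^\dagger]=0,\qquad [D_b,V^\dagger V]=0,\qquad [D_b,V^\dagger D_aV]=0. \label{comm}
\end{equation}
\emph{In that case $S$ can be chosen constant.}

Assume Eqs.~(\ref{comm}). Since $[V^\dagger D_aV,V^\dagger V]=V^\dagger[D_a,VV^\dagger]V=0$, the three matrices $V^\dagger V$, $D_b$ and $V^\dagger D_aV$ have a common orthonormal eigenbasis $|b_n\rangle$. The vectors $|a_n\rangle=V|b_n\rangle/\lambda_n$ with $\lambda_n>0$ form an orthonormal basis of the range of $V$, and $\langle a_m|D_a|a_n\rangle=0$ for $m\ne n$. By the first of Eqs.~(\ref{comm}), $D_a$ preserves this range and its orthogonal complement. Diagonalizing $D_a$ in the complement completes a constant factorizing basis.

Conversely, let $S=\diag[A(t),B(t)]$ factorize $H$. Then $e(t)=AD_aA^\dagger+i\dot AA^\dagger$ is real and diagonal, and
\begin{equation}
i\frac{d}{dt}\big(Ae^{-iD_at}\big)=e(t)\,Ae^{-iD_at}.
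\end{equation}
Hence $A=\Phi_a(t)A_0e^{iD_at}$, where $\Phi_a$ is a diagonal unitary and $A_0$ is a constant unitary. In the same way $B=\Phi_b(t)B_0e^{iD_bt}$. On an interval where $f\ne0$, the matrix $M(t)=A_0e^{iD_at}Ve^{-iD_bt}B_0^\dagger$ must therefore be diagonal. So are
\begin{subequations}
\begin{align}
MM^\dagger&=A_0e^{iD_at}\,VV^\dagger\,e^{-iD_at}A_0^\dagger,\\
M^\dagger M&=B_0e^{iD_bt}\,V^\dagger V\,e^{-iD_bt}B_0^\dagger,\\
-iM^\dagger\dot M&=B_0e^{iD_bt}\,(V^\dagger D_aV-V^\dagger VD_b)\,e^{-iD_bt}B_0^\dagger.
\end{align}
\end{subequations}
Each of these has a time-independent spectrum, and a continuous diagonal matrix with a fixed spectrum is constant. Setting the three time derivatives to zero gives Eqs.~(\ref{comm}).

A constant unitary that mixes the levels gains nothing either, provided $\delta$ is not a linear combination of $1$ and $f$. In that case $P$ is a linear combination of values of $H(t)$, so every block of $H^S$ is invariant under $P$, and then under $D$ and $W$. A block of dimension at most two either contains one state of each level or has $W=0$. Equations~(\ref{comm}) hold in both cases.

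These facts bear on the constant series $B=B_0+\varepsilon B_1+\dots$ of Ref.~\cite{VV}. Its first-order condition is $B_0^\dagger B_1+B_1^\dagger B_0=-D_b/\delta$, whereas unitarity requires the left-hand side to vanish. Equations~(\ref{comm}) show that no other unitary of that block form can succeed unless $[D_b,V^\dagger V]=0$.

\subsection{Exact transformation for a linear chirp}
\label{exact}

Now let $f=1$ and $\delta=\beta t$ with $\beta>0$. We measure frequencies in units of $\sqrt\beta$, so that
\begin{equation}
H(t)=tP+W+D. \label{HLZ}
\end{equation}
Multiples of the identity in $D_a$ and $D_b$ can be absorbed in the zero of energy and the origin of time. Thus $d_a$ and $d_b$ may be taken to be the half-widths of the two levels.

Our main result is the following. \emph{For all $V$, $D_a$ and $D_b$ there are a unitary $S(t)$ and constants $\mu_1\ge\dots\ge\mu_{N_b}\ge0$ such that, up to the order of the states,}
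\begin{equation}
H^S=0_{N_d}\oplus\bigoplus_{n=1}^{N_b}\begin{bmatrix}0&\mu_n\\ \mu_n&t\end{bmatrix} \label{main}
\end{equation}
\emph{for all $t$. The transformation is slow, and it becomes level preserving away from the crossing:}
\begin{equation}
\|\dot S(t)\|\le\|D\|,\qquad \|[P,S(t)]\|\le\frac{2(\|D\|+\|V\|_2)}{|t|}. \label{Sbounds}
\end{equation}
\emph{The new couplings satisfy}
\begin{equation}
\sum_n\mu_n^2=\sum_n\lambda_n^2,\qquad
\sum_n(\mu_n-\lambda_n)^2\le(d_ad_b)^2\sum_n\lambda_n^2. \label{mubounds}
\end{equation}
In particular, if either level is degenerate then $\mu_n=\lambda_n$, however large the splitting of the other. The transformed Hamiltonian is then the unperturbed MS Hamiltonian, which was the goal of Ref.~\cite{VV}.

To construct $S$ we switch the splittings off along an auxiliary variable $s$, which runs from $1$ down to $0$. Let $\cV(s)$, $\cD_a(s)$ and $\cD_b(s)$ equal $V$, $D_a$ and $D_b$ at $s=1$, and let them obey
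\begin{subequations}\label{flow}
\begin{align}
s\,\cD_a'&=i[\cD_a,\cV\cV^\dagger],\qquad s\,\cD_b'=i[\cV^\dagger\cV,\cD_b],\label{flowD}\\
\cV'&=2is\,\cD_a\cV\cD_b, \label{flowV}
\end{align}
\end{subequations}
where a prime denotes $d/ds$. These equations do not contain the time.

By Eqs.~(\ref{flowD}), $\cD_a$ and $\cD_b$ evolve by unitary conjugation, so they remain Hermitian with norms $d_a$ and $d_b$. The trace of a product of two Hermitian matrices is real, and therefore
\begin{equation}
\big(\|\cV\|_2^2\big)'=4s\,\mathrm{Re}\big[i\tr(\cV^\dagger\cD_a\cV\,\cD_b)\big]=0.
\end{equation}
The solution is thus bounded and exists on all of $0<s\le1$. Moreover $\|\cV'\|_2\le2s\,d_ad_b\|V\|_2$. Hence the limit $\widetilde V=\cV(0)$ exists, and
\begin{equation}
\|\widetilde V\|_2=\|V\|_2,\qquad\|\widetilde V-V\|_2\le d_ad_b\|V\|_2. \label{Vt}
\end{equation}
We define the $\mu_n$ as the singular values of $\widetilde V$. Mirsky's inequality \cite{Mirsky}, $\sum_n(\mu_n-\lambda_n)^2\le\|\widetilde V-V\|_2^2$, then gives Eqs.~(\ref{mubounds}).

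Next we form $\cW(s)$, $\cD(s)$ and $\widetilde W$ as in Eq.~(\ref{blocks}), and introduce the Hermitian matrices
\begin{equation}
\cH(t,s)=tP+\cW+s\cD,\qquad G(t,s)=t\cD+\cX+s\sigma\cD^2, \label{G}
\end{equation}
where $\cX=\{\sigma\cD,\cW\}$ is off-diagonal with $ab$ block $\cV\cD_b-\cD_a\cV$. Their commutator is
\begin{equation}
[\cH,G]=t\big([P,\cX]+[\cW,\cD]\big)+[\cW,\cX]+s\big([\cW,\sigma\cD^2]+[\cD,\cX]\big).
\end{equation}
The first term vanishes, because the $ab$ blocks of $[P,\cX]$ and $[\cW,\cD]$ are $\mp(\cV\cD_b-\cD_a\cV)$. The second term equals $[\cW^2,\sigma\cD]$, which is block diagonal with blocks $[\cD_a,\cV\cV^\dagger]$ and $[\cV^\dagger\cV,\cD_b]$. The third is off-diagonal, with $ab$ block
\begin{equation}
s\big(\cV\cD_b^2+\cD_a^2\cV\big)+s\big(2\cD_a\cV\cD_b-\cD_a^2\cV-\cV\cD_b^2\big)=2s\,\cD_a\cV\cD_b.
\end{equation}
Since $\partial_s\cH-\partial_tG=\cW'+s\cD'$, Eqs.~(\ref{flow}) are precisely the zero-curvature condition
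\begin{equation}
\partial_s\cH-\partial_tG=i[\cH,G]. \label{zc}
\end{equation}

Let the unitary matrix $T(t,s)$ be defined by
\begin{equation}
i\partial_sT=GT,\qquad T(t,1)=1, \label{T}
\end{equation}
and put $E=i\partial_tT-\cH T+TH$. Differentiation gives
\begin{equation}
i\partial_sE=GE-\big([\cH,G]+i\partial_s\cH-i\partial_tG\big)T=GE.
\end{equation}
Because $E=0$ at $s=1$, it vanishes for all $s>0$. This means that $T(t,s)$ transforms $H(t)$ into $\cH(t,s)$.

It remains to let $s\to0$. The matrix $\cD(s)$ need not have a limit, but it is bounded, and so is $G$. Differentiating Eq.~(\ref{T}) with respect to $t$ yields
\begin{equation}
\partial_tT(t,s)=i\,T(t,s)\int_s^1T^\dagger(t,r)\,\cD(r)\,T(t,r)\,dr. \label{dT}
\end{equation}
Hence $T$ and $\partial_tT$ converge as $s\to0$, uniformly on bounded time intervals. The limit $T(t)=T(t,0)$ satisfies
\begin{equation}
H^T=tP+\widetilde W.
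\end{equation}
This Hamiltonian has degenerate levels. If $\widetilde S_0$ is its constant MS transformation, then $S(t)=\widetilde S_0T(t)$ produces Eq.~(\ref{main}).

The first of the bounds (\ref{Sbounds}) follows from Eq.~(\ref{dT}). For the second, we write the right-hand side of Eq.~(\ref{main}) as $tP+W_\mu$ and rearrange Eq.~(\ref{HS}) into
\begin{equation}
t[P,S]=i\dot S-W_\mu S+S(W+D). \label{PS}
\end{equation}
Both $\|W_\mu\|$ and $\|W\|$ are at most $\|V\|_2$, and the proof is complete.

\subsection{The propagator in the original basis}
\label{prop}

Let $\widetilde U$ be the propagator of Eq.~(\ref{main}), which is built from two-state LZ propagators. The exact propagator of the split system is
\begin{equation}
U(t_f,t_i)=S^\dagger(t_f)\,\widetilde U(t_f,t_i)\,S(t_i). \label{U}
\end{equation}
By Eq.~(\ref{Sbounds}), $PUP$ differs from $S^\dagger(t_f)P\widetilde UPS(t_i)$ by $O(1/|t_i|+1/|t_f|)$. For an infinite sweep, the singular values of the block $U_{bb}$ therefore tend to $e^{-\pi\mu_n^2}$. For example, an atom distributed evenly and incoherently over the lower sublevels is excited with probability
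\begin{equation}
\frac{1}{N_a}\sum_{n=1}^{N_b}\big(1-e^{-2\pi\mu_n^2}\big).
\end{equation}

\emph{The couplings $\mu_n$ are unique, and no transformation to the form (\ref{main}) is slower than ours.} To see this, take any unitary $S$ with bounded derivative that produces this form, with any couplings. Equation~(\ref{PS}) gives $[P,S]=O(1/|t|)$. The preceding argument then expresses its couplings through the limiting singular values of $U_{bb}$, so they equal $\mu_n$. Furthermore, the block-diagonal part of Eq.~(\ref{PS}) reads $i\dot S^{\rm d}=-S^{\rm d}D+O(1/|t|)$, where $S^{\rm d}=S+O(1/|t|)$ is the block-diagonal part of $S$. Since $\|\dot S\|\ge\|\dot S^{\rm d}\|$, we find $\sup_t\|\dot S\|\ge\|D\|$.

More can be said for $D_a=0$, when Eqs.~(\ref{flow}) are solved by
\begin{equation}
\cV=V,\qquad\cD(s)=s^{iW^2}Ds^{-iW^2}. \label{Da0}
\end{equation}
The matrix $R(t,s)=T(t,s)T^\dagger(t)$ obeys $i\partial_sR=GR$, with $R(t,0)=1$ and $R(t,1)=T^\dagger(t)$. Its two block rows satisfy
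\begin{equation}
i\partial_sR_a=V\cD_bR_b,\qquad i\partial_sR_b=(t\cD_b+s\cD_b^2)R_b+\cD_bV^\dagger R_a. \label{rows}
\end{equation}
It follows that $i\partial_s(VR_b-tR_a)=sV\cD_b^2R_b+V\cD_bV^\dagger R_a$ is bounded uniformly in $t$. Hence $R_{aa}=1+O(1/|t|)$ and $R_{ab}=O(1/|t|)$, uniformly in $s$. Unitarity then gives $R_{ba}=O(1/|t|)$. Inserting this in $U=T^\dagger(t_f)U_0T(t_i)$ we obtain
\begin{equation}
U_{aa}\simeq(U_0)_{aa},\qquad U_{ba}\simeq R_{bb}(t_f,1)\,(U_0)_{ba}, \label{Uaa}
\end{equation}
with errors $O(1/|t_i|+1/|t_f|)$. A splitting of the upper level thus leaves all asymptotic amplitudes between lower states unchanged, including their phases. It only redistributes the excited population. (The infinite-time probabilities within a degenerate band were studied earlier in Ref.~\cite{VO}.)

\subsection{Perturbative solution}
\label{series}

We now replace $D$ by $\varepsilon D$. \emph{The expansions $T(t)=\sum_k\varepsilon^kT_k(t)$ and $\widetilde V=\sum_k\varepsilon^{2k}\widetilde V_k$ converge for every $t$ if}
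\begin{equation}
|\varepsilon|^2d_ad_b<\frac{1}{4+16\lambda_1^2}, \label{radius}
\end{equation}
\emph{and $T_k$ is a polynomial in $t$ of degree at most $k$.} If one level is degenerate, they converge for all $\varepsilon$.

After the rescaling $\cD\to\varepsilon\cD$, Eqs.~(\ref{flowD}) are unchanged, while
\begin{equation}
\cV'=2i\varepsilon^2s\,\cD_a\cV\cD_b,\qquad G=\varepsilon(t\cD+\cX)+\varepsilon^2s\sigma\cD^2. \label{scaled}
\end{equation}
For complex $\varepsilon$ we replace $\cV^\dagger$ everywhere by an independent matrix $\cZ$, with $\cZ'=-2i\varepsilon^2s\,\cD_b\cZ\cD_a$ and $\cZ(1)=V^\dagger$. Put $\rho=(\lambda_1^2+1/4)^{1/2}$, so that the right-hand side of Eq.~(\ref{radius}) is $1/(16\rho^2)$.

Suppose that $\|\cV-V\|$ and $\|\cZ-V^\dagger\|$ do not exceed $\rho-\lambda_1$ on $[s,1]$. Then $\cV\cZ$ and $\cZ\cV$ differ from the Hermitian matrices $VV^\dagger$ and $V^\dagger V$ by at most $\rho^2-\lambda_1^2=1/4$. The Hermitian matrices generate only unitary conjugations, so Gronwall's inequality gives $\|\cD_{a,b}(s)\|\le d_{a,b}\,s^{-1/2}$. Consequently
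\begin{equation}
\|\cV'\|,\ \|\cZ'\|\le2|\varepsilon|^2d_ad_b\,\rho<\frac1{8\rho}\le\rho-\lambda_1.
\end{equation}
The interval has length at most one, so the supposed bound is never reached, and these estimates hold on all of $(0,1]$. They imply $\|G\|=O(s^{-1/2})$, which is integrable. The matrices $\cV(s)$ and $T(t,s)$ are holomorphic in $\varepsilon$ and converge locally uniformly as $s\to0$. Their limits are therefore holomorphic in the disc (\ref{radius}). The time enters $G$ only through the product $\varepsilon t$, which gives the bound on the degree.

The leading terms follow from the zeroth-order solution $\cD=s^{i\sigma W^2}Ds^{-i\sigma W^2}$. Its integral $\bar D$ over $0<s<1$ has the elements
\begin{equation}
(\bar D_a)_{mn}=\frac{(D_a)_{mn}}{1-i(\lambda_m^2-\lambda_n^2)},\qquad
(\bar D_b)_{mn}=\frac{(D_b)_{mn}}{1+i(\lambda_m^2-\lambda_n^2)},
\end{equation}
and Eq.~(\ref{T}) gives
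\begin{equation}
T(t)=1+i\varepsilon\big(t\bar D+\{\sigma\bar D,W\}\big)+O(\varepsilon^2).
\end{equation}
To the same accuracy $(\cD_aV\cD_b)_{nn}=\sum_m\lambda_m(D_a)_{nm}(D_b)_{mn}\,s^{-2i(\lambda_n^2-\lambda_m^2)}$. A simple nonzero singular value changes, to first order, by the real part of the change in the corresponding diagonal element. Integration of Eq.~(\ref{scaled}) therefore gives, for such $\lambda_n$,
\begin{equation}
\mu_n=\lambda_n+\varepsilon^2\,\mathrm{Re}\sum_{m=1}^{N_b}\frac{\lambda_m(D_a)_{nm}(D_b)_{mn}}{\lambda_n^2-\lambda_m^2+i}+O(\varepsilon^4). \label{mu2}
\end{equation}

For $D_a=0$ all orders follow from one recursion. In view of Eq.~(\ref{Da0}), the equation $i\partial_sR=GR$ is solved by $R=\sum_k(\varepsilon s)^ks^{iW^2}R_ks^{-iW^2}$. Thus $T^\dagger(t)=\sum_k\varepsilon^kR_k$, with $R_{-1}=0$, $R_0=1$ and
\begin{equation}
ikR_k-[W^2,R_k]=\big(tD+\{D,W\}\big)R_{k-1}+D^2R_{k-2}. \label{rec}
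\end{equation}
In the MS basis each step is a division by $ik-\lambda_m^2+\lambda_n^2$. This number has modulus at least $k$, so equal or vanishing couplings need no special treatment.

\subsection{Chirped pulses of arbitrary shape}
\label{general}

We finally allow a nonlinear chirp, time-dependent splittings, and a separate envelope for each coupling. With time in units of the pulse duration, let
\begin{equation}
H(t)=h^{-2}\delta(t)P+h^{-1}W(t)+D(t) \label{Hh}
\end{equation}
on a compact interval around $t=0$. All functions are smooth ($C^\infty$), and $\delta$ vanishes only at $t=0$, with $\dot\delta(0)\ne0$. The small parameter $h$ measures the crossing time relative to the pulse duration. Neither the LZ parameters nor the phases accumulated from $D$ are assumed small.

\emph{Let $f$ be any smooth real envelope with $f(0)=1$, and let $K\ge1$. There are a unitary $S(t;h)$ and a constant coupling matrix $\widetilde V(h)=V(0)+O(h^2)$ such that}
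\begin{equation}
H^S=h^{-2}\delta(t)P+h^{-1}f(t)\widetilde W(h)+O(h^K) \label{allorders}
\end{equation}
\emph{uniformly in $t$. The matrix $S$ is smooth in $(t,h)$ up to and including $h=0$, where it is level preserving.} In particular, $S$ is slow. The constant MS transformation of $\widetilde V(h)$ reduces Eq.~(\ref{allorders}) to two-state systems of the type (\ref{Hn}). By Duhamel's formula, Eq.~(\ref{U}) then holds with an error $O(h^K)$.

The proof uses repeated Schrieffer-Wolff rotations \cite{SW}, in the spirit of the normal form for a crossing of two single states \cite{CLP}. The additional task here is to remove the couplings inside each level, smoothly through the crossing.

We need one fact about singular equations. Let $L(t)$ be a smooth linear operator on a finite-dimensional real Euclidean space, with $L(0)$ antisymmetric, and let $g(t)$ be smooth. Then
\begin{equation}
t\dot y=L(t)y+t\,g(t),\qquad y(0)=0, \label{lemma}
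\end{equation}
has a smooth solution. Indeed, $y=tz$ is a solution if
\begin{equation}
z(t)=\int_0^1u^{-L(0)}\big\{[L(ut)-L(0)]z(ut)+g(ut)\big\}\,du.
\end{equation}
On $|t|\le\tau$ we use the norm $\sum_{j\le m}\tau^j\sup\|z^{(j)}\|/j!$. Multiplication by $L-L(0)$ has norm $O(\tau)$. The integral has norm at most one, since $u^{-L(0)}$ is orthogonal. For each $m$ the right-hand side is thus a contraction when $\tau$ is small. The unique continuous solution is therefore of class $C^m$ near $t=0$ for every $m$. Away from $t=0$, Eq.~(\ref{lemma}) is a regular linear equation.

We next describe one rotation. Consider a Hamiltonian $h^{-2}\delta P+h^{-1}W+Q$, where $W$ is off-diagonal and $W$ and $Q$ are smooth in $(t,h)$. Let $F$ be a smooth level-preserving unitary, and let $W_*$ be a smooth Hermitian off-diagonal matrix equal to $W_F=FWF^\dagger$ at $t=0$. The equation
\begin{equation}
i\delta\,[X,P]=W_F-W_*
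\end{equation}
defines a Hermitian off-diagonal $X$, with $X_{ab}=-i(W_F-W_*)_{ab}/\delta$. It is smooth because the zero of $\delta$ is simple. We apply $e^{-ihX}F$ and expand the exponential. At order $h^0$ the first two terms of the Hamiltonian contribute $-\frac i2[X,W_F+W_*]=\sigma(W_F^2-W_*^2)/\delta$. The new Hamiltonian is
\begin{equation}
h^{-2}\delta P+h^{-1}W_*+FQF^\dagger+i\dot FF^\dagger+\frac{\sigma(W_F^2-W_*^2)}{\delta}+h\mathcal E, \label{step}
\end{equation}
where $\mathcal E$ is smooth and each of its terms contains $X$ or $\dot X$.

In the first rotation we take $Q=D$ and $W_*=fW(0)$. The terms of order $h^0$ in Eq.~(\ref{step}) cancel if
\begin{equation}
i\dot F=\frac{\sigma f^2W(0)^2}{\delta}\,F-F\Big(D+\frac{\sigma W^2}{\delta}\Big),\qquad F(0)=1.
\end{equation}
For the block-diagonal matrix $y=F-1$ this has the form (\ref{lemma}), with $L(0)=-i[\sigma W(0)^2,\,\cdot\,]/\dot\delta(0)$, so a smooth solution exists. For $t\neq0$ the matrix $F^\dagger F-1$ evolves by unitary conjugation, and it vanishes as $t\to0$. Hence $F$ is unitary. This proves Eq.~(\ref{allorders}) for $K=1$.

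Suppose now that the remainder in Eq.~(\ref{allorders}) is $h^kQ_k(t)+O(h^{k+1})$ with $k\ge1$, where $O(h^j)$ stands for $h^j$ times a smooth function. The Hamiltonian (\ref{Hh}) is invariant under $h\to-h$ combined with conjugation by $\sigma$. All our rotations keep this symmetry, because $F$, $X$ and $\widetilde W$ are even in $h$. Therefore $Q_k$ is off-diagonal for odd $k$ and block diagonal for even $k$.

For odd $k$ we use Eq.~(\ref{step}) with $F=1$, $W=f\widetilde W+h^{k+1}Q_k$ and $W_*=f[\widetilde W+h^{k+1}Q_k(0)]$. Then $X=O(h^{k+1})$. The matrix $\widetilde W$ is corrected by $h^{k+1}Q_k(0)$, and the remainder becomes $O(h^{k+1})$.

For even $k$ we take $W=W_*=f\widetilde W$ and $F=\exp(-ih^kY)$, with $Y$ Hermitian and block diagonal and $Y(0)=0$. Then $X=O(h^k)$, and the terms of order $h^k$ cancel if
\begin{equation}
\dot Y=\frac{if^2}{\delta}\big[Y,\sigma W_0^2\big]-Q_k,\qquad W_0=\widetilde W\big|_{h=0}.
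\end{equation}
This is again of the form (\ref{lemma}). In both cases the remainder gains one order, and Eq.~(\ref{allorders}) follows by induction.

\section{Example: the case $N_b=2$}

\subsection{Degenerate lower level}

We return to the linear chirp and take the linkage chosen as the example in Ref.~\cite{VV}. Any number of degenerate lower states are coupled to two excited states $|1\rangle$ and $|2\rangle$, with $V=[\,|\Omega_1\rangle,|\Omega_2\rangle\,]$ and $D_b=\diag(d,-d)$, $d>0$. The eigenvalues of $V^\dagger V$ are
\begin{equation}
\lambda_\pm^2=\tfrac12\big(|\Omega_1|^2+|\Omega_2|^2\pm\kappa\big),\qquad
\kappa=\sqrt{(|\Omega_1|^2-|\Omega_2|^2)^2+4|\langle\Omega_1|\Omega_2\rangle|^2}.
\end{equation}
We assume $\langle\Omega_1|\Omega_2\rangle\ne0$, so that Eqs.~(\ref{comm}) fail. The phases of the excited states can be chosen so that $|b_+\rangle=(\cos\theta,\sin\theta)^T$ and $|b_-\rangle=(-\sin\theta,\cos\theta)^T$, where $\kappa\cos2\theta=|\Omega_1|^2-|\Omega_2|^2$.

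By Eq.~(\ref{Uaa}), the state $|a_\pm\rangle$ survives the sweep with probability $p_\pm=e^{-2\pi\lambda_\pm^2}$. To find where the excited population goes, we need $R_{bb}$. Here $\cD_b^2=d^2$, and Eqs.~(\ref{rows}) give $i\partial_sR_{bb}=(t\cD_b+sd^2)R_{bb}+O(1/t)$. With Eq.~(\ref{Da0}) this yields $R_{bb}(t,1)|b_+\rangle=e^{-id^2/2}\,y(t)+O(1/t)$, where
\begin{equation}
ix\frac{dy}{dx}=\big(xD_b-\kappa|b_-\rangle\langle b_-|\big)y,\qquad y(0)=|b_+\rangle,
\end{equation}
and $x=st$. The solution is unique, since the equation conserves the norm. We set $y=e^{idx}(u\cos\theta,v\sin\theta)^T$, $z=-2idx$ and $\alpha=-i\kappa\cos^2\theta$. Then
\begin{equation}
z\frac{du}{dz}=zu+i\kappa\sin^2\theta\,(u-v),\qquad z\frac{dv}{dz}=\alpha(u-v).
\end{equation}
Eliminating $u$ gives Kummer's equation, so $v={}_1F_1(\alpha;1-i\kappa;z)$. Its large-argument form \cite{DLMF} gives
\begin{equation}
|v|\to\left|\frac{\Gamma(1-i\kappa)}{\Gamma(1-i\kappa\sin^2\theta)}\right|e^{-(\pi\kappa/2)\cos^2\theta}\qquad(x\to+\infty).
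\end{equation}
Using $|\Gamma(1+i\xi)|^2=\pi\xi/\sinh\pi\xi$, we find that $|\langle2|y\rangle|^2$ tends to
\begin{equation}
q=e^{-\pi\kappa\cos^2\theta}\,\frac{\sinh(\pi\kappa\sin^2\theta)}{\sinh\pi\kappa}.
\end{equation}
Since $R_{bb}$ is asymptotically unitary, the transition probabilities are
\begin{subequations}
\begin{align}
P_{a_+\to1}&=(1-p_+)(1-q),&P_{a_+\to2}&=(1-p_+)\,q,\\
P_{a_-\to1}&=(1-p_-)\,q,&P_{a_-\to2}&=(1-p_-)(1-q).
\end{align}
\end{subequations}
They are exact for an infinite sweep and do not depend on the value of $d>0$.

As a check, these expressions give $P_{a_+\to1}+P_{a_-\to1}=1-e^{-2\pi|\Omega_1|^2}$. This agrees with the Brundobler-Elser formula \cite{BE} and the no-go rule \cite{nogo}, by which state $|1\rangle$ survives with probability $e^{-2\pi|\Omega_1|^2}$ and cannot be reached from state $|2\rangle$.

\subsection{Both levels split}

Consider the double-$\Lambda$ linkage of Ref.~\cite{ZVV}, now driven with a linear chirp. It has $N_a=2$, $V_{11}=V_{22}=\Omega_d$ and $V_{12}=V_{21}=\Omega_c$, and we take $\Omega_d>\Omega_c>0$ and $D_{a,b}=\diag(d_{a,b},-d_{a,b})$. Then $\lambda_\pm=\Omega_d\pm\Omega_c$ and $\kappa=\lambda_+^2-\lambda_-^2=4\Omega_d\Omega_c$. In the MS basis both shift matrices are purely off-diagonal, so they couple the two pairs directly. The system is nevertheless exactly equivalent to two independent LZ systems. By Eq.~(\ref{mu2}), their couplings are
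\begin{equation}
\mu_\pm^2=\lambda_\pm^2\pm2d_ad_b\,\lambda_+\lambda_-\frac{\kappa}{1+\kappa^2}+O(d_a^2d_b^2).
\end{equation}

\section{Summary}

A transformation that acts inside each level can factorize a system with unequal detunings only under the conditions (\ref{comm}), even if it depends on time. For a linear chirp, a slow transformation that mixes the levels near the crossing always factorizes the system exactly. The couplings of the resulting two-state systems are unique. They equal the MS couplings if one level is degenerate, and in general their relative root-mean-square shift is at most $d_ad_b/\beta$. They are given by a convergent series under the condition (\ref{radius}). For larger splittings of both levels they are determined by Eqs.~(\ref{flow}), which we have not solved in closed form.

For other smooth pulses with a single crossing, and splittings of the order of the inverse pulse duration, the reduction holds to every order in the inverse chirp rate. We do not claim that this last expansion converges. For pulses without a crossing, our result is the criterion (\ref{comm}).

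\end{document}
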